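\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ff}{{\mathbf f}}
\newcommand{\cb}{\overline{B}}

\title{Removing Isolated Zeroes by a Rational Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57R45; Secondary 14P10, 41A29, 55Q40, 58K45}

\keywords{Isolated zero; semialgebraic map; real analytic map;
  Lipschitz extension}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
Let a continuous map $f:\re^n\to\re^q$ have an isolated zero around
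which it is null-homotopic.  Coffman and Lebl showed that a homotopy
can remove the zero instantly, that the homotopy can be semialgebraic
when $f$ is, and that for real analytic $f$ with $q=2$ it can be
H\"older continuous and real analytic off one point.  We derive all of
these results from one polynomial approximation followed by one
explicit rational substitution.  In the real analytic case the
argument needs no PDE theory, works for every $q$, and gives a
Lipschitz homotopy.  A polynomial example shows that Lipschitz cannot
in general be improved to $\cc^1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The index is the only obstruction to perturbing away an isolated zero
$\vec p$ of a continuous vector field $\ff$.  When the index is $0$,
Dancer (\cite{d84}) showed that the zero can be made to disappear at
once: there is a continuous family $F(\vec x,t)$, starting at $\ff$,
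with no zeros near $\vec p$ at any positive time.  For a map
$\ff:\re^n\to\re^q$, the corresponding hypothesis is that the zero is
``locally inessential'' (Definition \ref{def:iness}), and one can ask
how much of the regularity of $\ff$ such a family can keep.

Coffman and Lebl (\cite{cl}) proved two main theorems on this problem,
by unrelated methods.  Their Theorem 4.1 gives a continuous homotopy
for all $n$ and $q$, semialgebraic if $\ff$ is, by a piecewise
rescaling of a nonvanishing approximation.  Their Theorem 5.1 treats
real analytic $\ff$ with $q=2$, and gives a H\"older continuous $F$,
real analytic and nonvanishing away from $(\vec p,0)$, with $\|F(\vec
x,t)\|\le C\|(\vec x-\vec p,t)\|$.  That proof bounds the argument of
$f_1+if_2$ by Weierstrass preparation, extracts a $k^{th}$ root, and
uses two Dirichlet problems, together with analytic continuation
across the boundary and boundary H\"older estimates.  We know of no
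later proof of either theorem.

Here both are proved (Theorems \ref{thm:semi} and \ref{thm:an}) with a
single formula:
\begin{equation}\label{eq:main}
  F(\vec x,t)=\frac{\|\vec x\|^2+t^4}{\|\vec x\|^2+t^2}\cdot
  G\left(\vec x+\frac{2t^2\vec x}{\|\vec x\|^2+t^4},\
  \frac{2t^4}{\|\vec x\|^2+t^4}\right).
\end{equation}
The map $G$, constructed in Section \ref{sec3}, is a preliminary
extension of $\ff$; in the real analytic case it is $G(\vec
y,s)=\ff(\vec y)+s^NP(\vec y,s)$ with $P$ a polynomial map.  It is
easy to find because it is allowed to have zeros inside the cone
$\|\vec y\|<s<1$.  Section \ref{sec4} checks that the substitution in
(\ref{eq:main}) never enters that cone, and that the scalar factor
makes $F$ continuous at the origin.  In Section \ref{sec5},
analyticity is read off from the formula, and the product rule shows
that $F$ is Lipschitz.  This is stronger than the conclusion of
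\cite{cl} Theorem 5.1, and $q$ is arbitrary.  Section \ref{sec6},
which is not needed for the proofs, answers Question 4.3 of \cite{cl}
negatively for $n=5$, $q=4$.

Some of the ideas have earlier sources.  Shrinking a null-homotopy to
a point while damping its values is the version of Alexander's trick
used in \cite{d84} and \cite{cl}, and the two scales $\|\vec x\|=t^2$
and $\|\vec x\|=t$ already occur in the proof of \cite{cl} Theorem
4.1.  That paper also uses Weierstrass approximation for the
semialgebraic case and, for a different purpose, the \L ojasiewicz
inequality.  Restoring continuity with a bounded rational factor is a
familiar device in the theory of continuous rational functions (see
\cite{kn}).  The simplification here comes from approximating first,
in $n+1$ variables, and then shrinking by a stereographic projection,
so that there are no pieces left to join.

\section{Notation}\label{sec2}

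Throughout, $n$ and $q$ are positive integers, $\Omega\subseteq\re^n$
is open, and $\ff:\Omega\to\re^q$ is continuous.  Open and closed
Euclidean balls are written $B^n(\vec c,R)$ and $\cb^n(\vec c,R)$, and
a subscript $*$ means that the center is deleted.  Derivatives are
measured in the operator norm.

\begin{defn}[\cite{cl}]\label{def:iness}
  Suppose that $\vec p$ is the only zero of $\ff$ in a ball $B^n(\vec
  p,R)\subseteq\Omega$.  This isolated zero is {\underline{locally
      inessential}} if, for some $r\in(0,R)$, the restriction of $\ff$
  to the sphere $\|\vec x-\vec p\|=r$ is homotopic to a constant in
  $\re^q\setminus\{\mathbf0\}$.
\end{defn}

\begin{rem}\label{rem:auto}
  Varying the radius is a homotopy, so the condition then holds for
  every $r\in(0,R)$.  It is automatic when $q=2$ and $n\ne2$.  For
  $n=1$ this is because $\co\setminus\{0\}$ is path connected.  For
  $n\ge3$ the sphere is simply connected, so a map from it to
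  $\co\setminus\{0\}$ lifts through $\exp$ to the contractible space
  $\co$.
\end{rem}

\begin{notation}\label{not:norm}
  Given a locally inessential zero $\vec p$ and any $\rho\in(0,R)$,
  the change of variable $\vec x\mapsto2(\vec x-\vec p)/\rho$ arranges
  that
  $$\vec p=\vec0,\qquad\rho=2<R.$$ We make this normalization in all
  the constructions of Sections \ref{sec3}--\ref{sec5}.
\end{notation}

A map is {\underline{semialgebraic}} if its graph is a finite union of
sets, each defined by finitely many polynomial equations and
inequalities.  We will use three classical facts; the third is a
convenience that can be avoided (Remark \ref{rem:noloj}).

\begin{prop}\label{prop:facts}\
  \begin{enumerate}[\rm (i)]
  \item {\rm(Weierstrass)} A continuous map from a compact subset of
    $\re^m$ to $\re^q$ is a uniform limit of polynomial maps.
  \item {\rm(\cite{bcr} Ch.\ 2)} Sums, products, and composites of
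    semialgebraic maps are semialgebraic, as are maps given by
    semialgebraic formulas on finitely many semialgebraic pieces.
  \item {\rm(\L ojasiewicz \cite{loj}; see \cite{bm} Theorem 6.4)} If
    $\ff$ is real analytic near $\cb^n(\vec0,2)$ and $\vec0$ is its
    only zero in that ball, then there are $C>0$ and an integer
    $N\ge1$ with $\|\vec y\|^N\le C\|\ff(\vec y)\|$ on the ball.
  \end{enumerate}
\end{prop}

\section{Nonvanishing approximation with a weight}\label{sec3}

This Section extends $\ff$ to the cylinder
$Z=\cb^n(\vec0,2)\times[0,2]$ without creating zeros in the compact
set $W=W_1\cup W_2$, where
$$W_1=\{(\vec y,s)\in Z:s\le\|\vec y\|\},\qquad
W_2=\{(\vec y,s)\in Z:s\ge1\}.$$

\begin{defn}\label{def:weight}
  A {\underline{weight}} for $\ff$ is a continuous function
  $\mu:Z\to[0,\infty)$ which vanishes for $s=0$, is positive on $W_2$,
  and satisfies $\mu(\vec y,s)\le C\|\ff(\vec y)\|$ on $W_1$ for some
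  $C>0$.
\end{defn}

\begin{example}\label{ex:weights}
  The function $\mu=\max\{s-\frac12,0\}$ is always a weight, because
  $\|\ff(\vec y)\|$ has a positive minimum on $\frac12\le\|\vec
  y\|\le2$.  If $\ff$ is real analytic, then $\mu=s^N$ is a weight by
  Proposition \ref{prop:facts}(iii), because $s^N\le\|\vec y\|^N$ on
  $W_1$.
\end{example}

\begin{lem}\label{lem:G}
  For every weight $\mu$ there is a polynomial map
  $P:\re^{n+1}\to\re^q$ such that the origin is the only zero in $W$
  of
  $$G(\vec y,s)=\ff(\vec y)+\mu(\vec y,s)P(\vec y,s).$$
\end{lem}
\begin{proof}
  Since $\ff$ is null-homotopic on the unit sphere, there is a
  continuous ${\mathbf g}:\cb^n(\vec0,2)\to\re^q\setminus\{\mathbf0\}$
  equal to $\ff$ for $\|\vec y\|\ge1$.  Define $Q:W\to\re^q$ by
  $$Q=\mathbf0\ \mbox{ on }W_1,\qquad Q=\frac{{\mathbf g}(\vec
    y)-\ff(\vec y)}{\mu(\vec y,s)}\ \mbox{ on }W_2.$$ On $W_1\cap
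  W_2$ we have $\|\vec y\|\ge s\ge1$, so the formulas agree and $Q$ is
  continuous.

  The map $G_0=\ff+\mu Q$ equals $\ff(\vec y)$ on $W_1$ and ${\mathbf
    g}(\vec y)$ on $W_2$, so it vanishes only at the origin.  As
  $\|{\mathbf g}\|$ has a positive minimum, we can enlarge $C$ to get
  $\mu\le C\|G_0\|$ on all of $W$.  Choose a polynomial map $P$ with
  $\|P-Q\|\le\frac1{2C}$ on $W$.  Then
  $$\|G-G_0\|=\mu\|P-Q\|\le\tfrac12\|G_0\|$$ on $W$, so $G$ and $G_0$
  have the same zeros there.
\end{proof}

\section{Homotopy by substitution}\label{sec4}

We now pull $G$ back by a map with values in $W$.  For $(\vec
x,t)\in\cb^{n+1}_*(\vec0,1)$, put
$$a=\sqrt{\|\vec x\|^2+t^4},\qquad b=\sqrt{\|\vec x\|^2+t^2},$$ so
that $0<a\le b\le1$, and define the rational maps
\begin{equation}\label{eq:phi}
  \lambda(\vec x,t)=\frac{a^2}{b^2},\qquad
  \varphi(\vec x,t)=(\vec x,0)+2t^2\,\frac{(\vec x,t^2)}{a^2}.
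\end{equation}
For fixed $t\ne0$, the second term of $\varphi$ is an inverse
stereographic projection to the unit sphere centered at $(\vec0,1)$,
which passes around and over the cone $Z\setminus W$.  Since $a\|\vec
x\|\le b^2$ and $t^2\le b^2$,
\begin{equation}\label{eq:size}
  \|\varphi\|\le\|\vec x\|+\frac{2t^2}{a}\le\frac{3b^2}{a}.
\end{equation}

\begin{lem}\label{lem:F}
  With $G$ as in Lemma {\rm\ref{lem:G}}, let
  $F=\lambda\cdot(G\circ\varphi)$, as in {\rm(\ref{eq:main})}, and let
  $F(\vec0,0)=\mathbf0$.  Then $F$ is well-defined and continuous on
  $\cb^{n+1}(\vec0,1)$, vanishes only at the origin, and satisfies
  $F(\vec x,0)=\ff(\vec x)$.
\end{lem}
\begin{proof}
  Step 1.  (Zeros) For $(\vec x,t)\ne(\vec0,0)$, the point $(\vec
  y,s)=\varphi(\vec x,t)$ has
  $$\|\vec y\|=\|\vec x\|+\frac{2t^2\|\vec x\|}{\|\vec
    x\|^2+t^4}\le2,\qquad 0\le s=\frac{2t^4}{\|\vec x\|^2+t^4}\le2,$$
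  and these two numbers are not both zero.  If $\|\vec x\|\ge t^2$
  then $\|\vec y\|\ge s$, and if $\|\vec x\|\le t^2$ then $s\ge1$.  So
  $(\vec y,s)$ is a nonzero point of $W$, and $F$ is defined,
  continuous, and nonvanishing away from the origin.  For $t=0$ we
  have $\lambda=1$ and $\varphi=(\vec x,0)$, so $F(\vec x,0)=G(\vec
  x,0)=\ff(\vec x)$.

  Step 2.  (Continuity at the origin) By (\ref{eq:size}),
  $\lambda\|\varphi\|^2\le9b^2$, so at each point either
  $\lambda\le3b$ or $\|\varphi\|^2\le3b$.  As $\lambda\le1$, in both
  cases
  $$\|F(\vec x,t)\|\le3b\max_Z\|G\|+\max\{\|G(w)\|:w\in
  Z,\ \|w\|^2\le3b\}.$$ This tends to $0$ with $b=\|(\vec x,t)\|$,
  because $G$ is continuous and vanishes at the origin.
\end{proof}

The first main theorem follows by slowing the time variable to a stop
at the unit sphere.

\begin{thm}[\cite{cl} Theorem 4.1]\label{thm:semi}
  Let $\vec p$ be a locally inessential zero of a continuous map
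  $\ff:\Omega\to\re^q$, with $R$ as in Definition
  {\rm\ref{def:iness}}, and let $0<\rho<R$.  There is a continuous
  $H:\Omega\times[0,1]\to\re^q$ such that:
  \begin{itemize}
  \item $H(\vec x,t)=\ff(\vec x)$ whenever $t=0$ or $\vec x\notin
    B^n(\vec p,\rho)$;
  \item $H(\vec x,t)\ne\mathbf0$ whenever $t>0$ and $\vec x\in
    B^n(\vec p,R)$.
  \end{itemize}
  If $\ff$ is also semialgebraic, then $H$ and its final map ${\mathbf
    j}=H(\cdot,1)$ can be chosen semialgebraic as well.
\end{thm}
\begin{proof}
  Normalize as in Notation \ref{not:norm}, take $F$ from Lemma
  \ref{lem:F} with the weight $\mu=\max\{s-\frac12,0\}$, and set
  $$H(\vec x,t)=\left\{\begin{array}{cl}F\bigl(\vec x,(1-\|\vec
  x\|)t\bigr)&\|\vec x\|\le1\\ \ff(\vec x)&\|\vec
  x\|\ge1\end{array}\right\}.$$ The argument of $F$ lies in the closed
  unit ball, and the formulas agree for $\|\vec x\|=1$, so $H$ is
  continuous and has the first property.  For $t>0$, $H$ is nonzero on
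  $\|\vec x\|<1$ because $(1-\|\vec x\|)t>0$, and on $1\le\|\vec
  x\|<R$ because it equals $\ff$.  Finally, $\mu$, $P$, $\lambda$,
  $\varphi$, and the norm are semialgebraic, so the last claim follows
  from Proposition \ref{prop:facts}(ii).
\end{proof}

\section{Real analytic maps in any dimension}\label{sec5}

The second main theorem comes from the other weight in Example
\ref{ex:weights}.  By Remark \ref{rem:auto}, and because a Lipschitz
map on a ball is H\"older continuous with every exponent in $(0,1]$,
the case $q=2$ of the next statement contains all of \cite{cl} Theorem
5.1.

\begin{thm}\label{thm:an}
  Let $\vec p$ be a locally inessential zero of a real analytic map
  $\ff:\Omega\to\re^q$.  For some $r>0$ there is a Lipschitz map
  $F:B^{n+1}((\vec p,0),r)\to\re^q$ such that:
  \begin{itemize}
  \item $F(\vec x,0)=\ff(\vec x)$ for $\vec x\in B^n(\vec p,r)$;
  \item away from $(\vec p,0)$, $F$ is real analytic and has no zeros;
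  \item $\|F(\vec x,t)\|\le C\|(\vec x-\vec p,t)\|$ for some constant
    $C$.
  \end{itemize}
\end{thm}
\begin{proof}
  Normalize as in Notation \ref{not:norm}, scaling $t$ by the same
  factor as $\vec x$.  Take $r=1$ and $F$ from Lemma \ref{lem:F} with
  the weight $\mu=s^N$.  Then $G=\ff+s^NP$ is real analytic on
  $\Omega\times\re$, and the denominators in (\ref{eq:main}) vanish
  only at the origin, so the first two properties hold.  It remains to
  show that $F$ is Lipschitz, which implies the third.

  The map $v=(\vec x,t^2)$ has $\|v\|=a$ and $\|Dv\|\le2$, so
  $\|Da\|\le2$; also $\|Db\|=1$.  The derivative of the inversion
  $v\mapsto v/\|v\|^2$ is $\|v\|^{-2}$ times a reflection.  Using
  $a\le b$ and $|t|\le b$, we get from (\ref{eq:phi})
  \begin{align*}
    \|D\lambda\|&=2\lambda\left\|\frac{Da}a-\frac{Db}b\right\|
    \le\frac{6\lambda}a=\frac{6a}{b^2},\\
    \|D\varphi\|&\le1+\frac{4|t|}a+\frac{4t^2}{a^2}
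    =\frac{(a+2|t|)^2}{a^2}\le\frac9\lambda.
  \end{align*}
  Let $L=\max_Z\|DG\|$.  Since $Z$ is convex and $G$ vanishes at the
  origin, $\|G\circ\varphi\|\le L\|\varphi\|$.  The product rule and
  (\ref{eq:size}) now give, on the punctured ball,
  $$\|DF\|\le\|D\lambda\|\cdot L\|\varphi\|+\lambda\cdot
  L\|D\varphi\|\le18L+9L=27L.$$ A line segment meets the origin at
  most once, and $F$ is continuous there, so $F$ is Lipschitz with
  constant $27L$.
\end{proof}

\begin{rem}\label{rem:rational}
  If $\ff$ is a polynomial map, this $F$ is rational.  One extension
  is then at the same time semialgebraic, Lipschitz, and real analytic
  off a point.
\end{rem}

\begin{rem}\label{rem:noloj}
  The \L ojasiewicz inequality only served to give the weight a short
  formula.  Since $\varphi$ omits the origin, the Proof works with any
  weight that is $\cc^1$ on $\re^{n+1}$ and real analytic off the
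  origin.  Such a weight can be built by hand, using Poincar\'e's
  series for an entire function of prescribed growth.  The function
  $$m(u)=\min\{\|\ff(\vec y)\|:(\vec y,s)\in W_1,\ \|\vec
  y\|^2+s^2\ge u\}$$ is positive and weakly increasing on $(0,8]$.
  Choose positive integers $n_1<n_2<\cdots$ with
  $(1+\frac1k)^{n_k}\ge1/m(\frac1{k+2})$, and let
  $$E(\xi)=\frac1{m(1/2)}+\sum_{k=1}^\infty\Bigl(\frac\xi
  k\Bigr)^{n_k},\qquad\mu(\vec y,s)=s\int_0^{\|\vec
    y\|^2+s^2}\frac{du}{E(1/u)}.$$ Then $E$ is entire, and the
  integrand is positive and real analytic for $u>0$ and tends to $0$
  with $u$, so $\mu$ has the required regularity and signs.  Also
  $E(1/u)\ge1/m(u)$: use the constant term if $\frac12\le u\le8$, and
  the $k^{th}$ term if $\frac1{k+2}\le u\le\frac1{k+1}$.  Hence
  $\mu(\vec y,s)\le16\|\ff(\vec y)\|$ on $W_1$.
\end{rem}

\section{A polynomial example}\label{sec6}

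Question 4.3 of \cite{cl} asks whether a $\cc^1$, smooth, real
analytic, or polynomial map with a locally inessential zero always has
a local extension $F(\vec x,t)$ of the same class with no zeros for
$t\ne0$.  We modify the Hopf map of \cite{cl} Example 6.2 so that all
four versions fail.  The argument is a standard Lyapunov--Schmidt
reduction; for earlier uses of maps of spheres to show that zeros
persist, see \cite{d83}.  We need the facts that the Hopf map
generates $\pi_3(S^2)\cong{\mathbb Z}$, and that suspension is a
homomorphism from this group to $\pi_4(S^3)\cong{\mathbb Z}/2$
(\cite{h} Ch.\ 4).

\begin{example}\label{ex:hopf}
  Define ${\mathbf h}:\co^2\to\co\times\re=\re^3$ and
  $\ff:\re\times\co^2=\re^5\to\re^4$ by
  $${\mathbf h}(z)=(2z_1^2\bar z_2,\ |z_1|^4-|z_2|^2),\qquad
  \ff(u,z)=(u,{\mathbf h}(z)).$$ Each vanishes only at the origin,
  since $\|{\mathbf h}(z)\|=|z_1|^4+|z_2|^2$.  The map $\mathbf h$ is
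  the degree $2$ map $(z_1^2,z_2)$ followed by the Hopf map, so on
  every sphere centered at the origin it represents twice a generator
  of $\pi_3(S^2)$, and is not null-homotopic.  On $S^4$, the straight
  line homotopy from $\ff$ to the suspension of $({\mathbf
    h}/\|{\mathbf h}\|)|_{S^3}$ has no zeros: its first component is
  $u$, and where $u=0$ the rest is a positive multiple of ${\mathbf
    h}(z)$.  That suspension is twice an element of ${\mathbb Z}/2$,
  so the zero of $\ff$ is locally inessential.  By Remark
  \ref{rem:rational}, a rational Lipschitz homotopy removes it.

  Suppose that $F=(F_1,\ldots,F_4)$ were a $\cc^1$ extension of $\ff$
  near the origin of $\re^5\times\re$, with no zeros for $t>0$.  (A
  $\cc^1$ homotopy defined only for $t\ge0$ gives such an extension on
  replacing $t$ by $t^2$.)  Since $F_1(u,z,0)=u$, the Implicit
  Function Theorem gives a continuous solution $u=\psi(z,t)$ of
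  $F_1=0$ near the origin, with $\psi(z,0)=0$.  The map
  $$(z,t)\mapsto(F_2,F_3,F_4)(\psi(z,t),z,t)$$ equals $\mathbf h$ for
  $t=0$ and has no zeros for $t>0$.  Its restriction to a small
  hemisphere $\|z\|^2+t^2=\epsilon^2$, $t\ge0$, extends $\mathbf h$
  from the sphere $\|z\|=\epsilon$ to a $4$-disk without zeros.  This
  is impossible, since $\mathbf h$ is not null-homotopic on that
  sphere.
\end{example}

\begin{rem}
  So, for general $n$ and $q$, ``Lipschitz'' cannot be replaced by
  ``$\cc^1$'' in Theorem \ref{thm:an}.  The Example does not decide
  the Question of \cite{cl} for $q=2$ or for $q=n$.
\end{rem}

\end{document}
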